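\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ol}{\overline}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fnplus}{\mathbb{F}_N^+}
\newcommand{\spn}{\operatorname{span}}
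\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cstarperk}{\mathrm{C}^*_N(\mathrm{per}\,k)}

\begin{document}

\title[Weighted Shifts and Kirchberg Algebras]
{Extensions of Kirchberg Algebras from Weighted Shifts on Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kribs showed that the weighted shifts of a given period on $N$-variable Fock space generate a matrix algebra over a Cuntz-Toeplitz algebra. We remove the periodicity hypothesis. For each $N\geq 2$, every essential extension of a UCT Kirchberg algebra by the compact operators is generated by a single weighted shift in $N$ variables. The shift can be chosen bounded below exactly when the extension is unital and a rank one projection has class $(1-N)[I]$. Two weight values suffice exactly when, in addition, $K_1$ is free. No other algebra which is simple modulo the compacts comes from a shift that is bounded below, and we characterize this simplicity by a recurrence property of the weights. The algebras of recurrent shifts are classified by $(K_0,[I],K_1)$, and this invariant takes every possible value.
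\end{abstract}
\maketitle
\tableofcontents

Our aim is to identify the $\ca$-algebras of weighted shifts on Fock space when the weights are not assumed to be periodic. Building on the one-variable work of Bunce and Deddens \cite{BD}, Kribs \cite[Theorem 4.1]{Kribs} proved that the shifts of period $k$ in $N\geq 2$ variables generate a copy of $\M_d(\E_{N^k})$. Here $\E_n$ is the Cuntz-Toeplitz algebra and $d=1+N+\cdots+N^{k-1}$. He also showed that one suitably chosen shift generates this algebra. These algebras, and their inductive limits, are simple modulo the compact operators.

We find all the algebras with this last property which are generated by a shift that is bounded below. For each $N$ they correspond bijectively to the isomorphism classes of triples $(G_0,\mu,G_1)$, where $G_0$ and $G_1$ are arbitrary countable abelian groups and $\mu\in G_0$ is arbitrary. The algebra in Kribs' theorem is the one attached to $(\bbZ,d,0)$. When the weights may approach zero, we obtain every essential extension of a UCT Kirchberg algebra by the compacts, unital or not.

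The first section contains notation, an account of earlier work, and the theorems we quote. In the second we collect properties shared by all weighted shifts. The third section replaces periodicity by recurrence, and replaces the finite tree top which determines a periodic shift by a topological space. The main theorem, Theorem~\ref{main}, is proved in the fourth section. There we also recover Kribs' theorem and show that every shift with non-zero weights and least period $k$ is a generator. The classification occupies the last section.

\section{Introduction}\label{S:intro}

Fix $N\geq 2$. Let $\fnplus$ be the set of words in the letters $1,\ldots,N$, with empty word $e$. Fock space $\H_N=\ell^2(\fnplus)$ has orthonormal basis $\{\xi_w\}$, and we put $L_u\xi_w=\xi_{uw}$. The operator $P_e=I-\sum_iL_iL_i^*$ is the projection onto $\bbC\xi_e$. The algebra $\E_N=\ca(L_1,\ldots,L_N)$ contains the compact operators $\fK$, and $q(\E_N)=\O_N$, where $q$ is the Calkin map.

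A {\it weighted shift} is an $N$-tuple $T=(T_1,\ldots,T_N)$ of bounded operators with $T_i\xi_w=\lambda_{i,w}\xi_{iw}$. As in \cite{Kribs}, a diagonal unitary equivalence lets us assume $\lambda_{i,w}\geq 0$. Then $T_i=L_iW_i$, where $W_i=(T_i^*T_i)^{1/2}$ is diagonal. We write $\ca(T)$ for the $\ca$-algebra generated by the $T_i$, with no unit adjoined. The shift is {\it bounded below} if $\inf\lambda_{i,w}>0$. In that case $\ca(T)$ contains each $L_i=T_iW_i^{-1}$, so it contains $I$ and $\fK$, and
\begin{equation}\label{relation}
[P_e]=(1-N)[I]\quad\text{in } K_0(\ca(T)).
\end{equation}
The shift has {\it period $k$} if $\lambda_{i,uv}=\lambda_{i,u}$ whenever $k$ divides $|v|$. The algebra generated by all shifts of period $k$ is denoted $\cstarperk$.

A {\it Kirchberg algebra} is a separable, nuclear, simple, purely infinite $\ca$-algebra. We refer to \cite{Rordam} for their basic properties, the universal coefficient theorem (UCT), and the Kirchberg-Phillips classification. By a {\it Kirchberg extension} we mean a $\ca$-algebra $\fB$ of operators on a separable Hilbert space such that $\fB\supseteq\fK$ and $\fB/\fK$ is a UCT Kirchberg algebra. The class of a rank one projection in $K_0(\fB)$ is denoted $\kappa_{\fB}$.

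The periodic theory was extended to directed graphs by Kribs and Solel \cite{KS}, and Rout \cite{Rout} classified a family of the resulting limit algebras by supernatural numbers. The work closest to ours is that of Helmer and Solel \cite{HS1,HS2}. They allow matrix weights which are bounded below, present $q(\ca(T))$ as a Cuntz-Pimsner algebra, and obtain criteria for simplicity under an asymptotic periodicity hypothesis.

There is also a large literature on models for Kirchberg algebras. Szyma\'nski \cite{Sz} realized the stable UCT Kirchberg algebras with free $K_1$ by graphs, and Katsura \cite{KaIV} removed the restriction on $K_1$ by using topological graphs. Deeley, Putnam and Strung \cite{DPS} recently obtained all the stable ones by orbit-breaking. Extensions are realized by graph algebras in \cite{EKTW,EGKRT}, and we follow those papers in pairing a range result with a classification theorem. A weighted shift is a much more constrained model. The underlying graph is one fixed tree, only the weights can vary, and they must produce both $K$-groups together with the classes of $I$ and $P_e$.

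We shall use the following two theorems. For a $\ca$-correspondence $X$ over $\D$ with left action $\varphi$, put $J_X=\varphi^{-1}(\mathcal K(X))\cap(\ker\varphi)^\perp$. A representation of $X$ is {\it covariant} if $d$ and $\varphi(d)$ have the same image for each $d\in J_X$.

\begin{thm}[{Katsura \cite[6.4, 7.4, 8.6, 8.8]{Ka}}]\label{katsura}
Let $X$ be a separable correspondence over a separable commutative $\ca$-algebra $\D$. A covariant representation which is injective on $\D$ and admits a gauge action generates a copy of $\O_X$. The algebra $\O_X$ is nuclear and satisfies the UCT. For $j=0,1$ there is an exact sequence
\[
0\longrightarrow\coker\Psi_j\longrightarrow K_j(\O_X)\longrightarrow\ker\Psi_{1-j}\longrightarrow 0,
\]
in which the first map is induced by $\D\subseteq\O_X$. Here $\Psi_j=\iota_*-[X]:K_j(J_X)\to K_j(\D)$, where $\iota$ is the inclusion and $[X]$ is $\varphi_*$ followed by the canonical map $K_j(\mathcal K(X))\to K_j(\D)$.
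\end{thm}

\begin{thm}[{Gabe and Ruiz \cite[Theorem 5.9]{GR}}]\label{gr}
Two unital extensions of unital UCT Kirchberg algebras by stable AF algebras are isomorphic as $\ca$-algebras if there is an isomorphism of their six-term sequences which preserves the order on each $K_0$ group and the classes of the units.
\end{thm}

\section{The Algebra of a Weighted Shift}\label{S:algebra}

For a diagonal operator $d$ on $\H_N$, put $\theta_u(d)=L_u^*dL_u$. Each $\theta_u$ is an endomorphism of the algebra of diagonal operators, and
\begin{equation}\label{comm}
dL_u=L_u\theta_u(d),\qquad d=dP_e+\sum_{i=1}^NL_i\theta_i(d)L_i^*.
\end{equation}
Our first result is a variant of the presentation in \cite{HS1}. It keeps the compact operators and has a commutative coefficient algebra, so that the $K$-theory can be computed.

\begin{prop}\label{pimsner}
Let $\D$ be a separable $\ca$-algebra of diagonal operators containing $P_e$. Let $J_1,\ldots,J_N$ be closed ideals of $\D$ with $\theta_i(\D)J_i\subseteq J_i$, and put $X=\sum_iL_iJ_i$. Suppose that
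\[
\ol{\spn}\,\D\H_N=\bbC\xi_e\oplus\ol{\spn}\,X\H_N .
\]
Then $X$ is a correspondence over $\D$, and $\ca(\D,X)\cong\O_X$ canonically.
\end{prop}

\Prf
With the inner product $x^*y$, the space $X$ is the Hilbert module $\bigoplus_iJ_i$. By (\ref{comm}), left multiplication by $d\in\D$ acts as $\theta_i(d)$ on the $i$th summand. The inclusions of $\D$ and $X$ form an injective representation, and the unitaries $\xi_w\mapsto z^{|w|}\xi_w$, $|z|=1$, implement a gauge action.

Let $d\in J_X$, and let $c\in\ol{\spn}\,XX^*$ be the image of $\varphi(d)$. Then $d-c$ vanishes on $X\H_N$. We have $c\xi_e=0$, and $d\xi_e=0$ because $P_e\in\ker\varphi$. Both operators vanish on $(\D\H_N)^\perp$. Hence $d=c$, and Theorem~\ref{katsura} applies.
\bx

\begin{cor}\label{basic}
Let $T$ be a weighted shift.
\begin{itemize}
\item[$(i)$] $\ca(T)$ is irreducible if and only if no weight is zero.
\item[$(ii)$] If $\ca(T)\supseteq\fK$, then $\ca(T)$ and $q(\ca(T))$ are separable and nuclear, and satisfy the UCT.
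\item[$(iii)$] If the weights take finitely many values, all non-zero, then $K_1(\ca(T))$ is free abelian.
\end{itemize}
\end{cor}

\Prf
If $\lambda_{i,w}=0$, the vectors $\xi_{uiw}$ span a proper reducing subspace. If no weight is zero, then $\xi_e$ is cyclic and spans $\bigcap_i\ker T_i^*$, so the commutant is trivial. This proves $(i)$.

For $(ii)$, let $\D$ consist of all diagonal operators in $\ca(T)$, and let $J_i=\ol{W_i\D}$. For $d\in\D$ we have $\theta_i(d)W_i^2=T_i^*dT_i\in\D$. Since $W_i^3\D$ is dense in $J_i$, it follows that $\theta_i(d)J_i\subseteq J_i$. Also $L_iJ_i=\ol{T_i\D}$ contains $T_i$, and by $(i)$ the ranges of the $T_i$ have closed span $\xi_e^\perp$. Thus $\ca(T)\cong\O_X$. Nuclearity passes to the quotient, and so does the UCT, by the two-out-of-three property.

For $(iii)$, take instead $J_i=\D$, where $\D$ is generated by $I$, $P_e$ and all $\theta_u(W_j)$. This algebra is generated by projections, so its spectrum is totally disconnected. Hence $K_1(\D)=0$, and $K_1(\ca(T))$ embeds in $K_0(J_X)$. The latter is a subgroup of the free abelian group of continuous integer-valued functions on the spectrum of $\D$.
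\bx

Because the tree branches, one set of weights can store countably many diagonal operators.

\begin{prop}\label{single}
Let $d_1,d_2,\ldots$ be diagonal operators. The $\ca$-algebra generated by $\E_N$ and the $d_n$ equals $\ca(T)$ for a shift with weights in $[1,2]$. If the $d_n$ are finitely many projections, the weights can be taken in $\{1,2\}$.
\end{prop}

\Prf
We may assume $0\leq d_n\leq I$. The isometries $L_{1^n2}$ have pairwise orthogonal ranges. Put $W_i=I$ for $i\geq 2$, and
\[
W_1=I+\sum_nc_nL_{1^n2}\,d_nL_{1^n2}^*,
\]
where $c_n=2^{-n}$ in the first case and $c_n=1$ in the second. The sum converges in norm, and $d_n$ is recovered from $\theta_{1^n2}(W_1)=I+c_nd_n$.
\bx

\section{Recurrence and Tree Tops}\label{S:trees}

As in \cite{Kribs}, picture $\fnplus$ as a tree in which the edge from $w$ down to $iw$ carries the weight $\lambda_{i,w}$. The family $\lambda=(\lambda_{i,w})$ is a point of the compact space $Q=[0,C]^{\{1,\ldots,N\}\times\fnplus}$, where $C$ bounds the weights. Words act continuously on $Q$ by $(uy)_{i,t}=y_{i,tu}$. Thus $w\lambda$ is the weighted subtree hanging from $w$, and $T$ has period $k$ exactly when $w\lambda=\lambda$ for all words of length $k$. For $y,y'\in Q$ put
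\[
\rho_m(y,y')=\max\{|y_{i,t}-y'_{i,t}|:1\leq i\leq N,\ |t|\leq m\}.
\]

\begin{defn}
A weighted shift is {\it recurrent} if it is bounded below and, for all $m$ and $\varepsilon>0$, there is an $R$ with the following property. Whenever $|v|,|w|\geq R$, some word $u$ with $|u|\leq R$ satisfies $\rho_m(v\lambda,uw\lambda)<\varepsilon$.
\end{defn}

So a pattern of weights which occurs deep in the tree must nearly occur within a bounded distance below every deep vertex. Periodic shifts with non-zero weights are recurrent.

We need a device that goes back to Cuntz \cite{Cu1}. Call a word an {\it $m$-marker} if, for each $1\leq j\leq m$, it has two different letters $j$ places apart. An example is $12^m$.

\begin{lem}\label{marker}
Let $\gamma$ be an $m$-marker. If $w\neq w'$ and their lengths differ by at most $m$, then $L_{w'\gamma}^*L_{w\gamma}=0$.
\end{lem}

\Prf
Otherwise, after exchanging $w$ and $w'$ if necessary, $w'\gamma=w\gamma t$ with $1\leq|t|\leq m$. Then any two letters of $\gamma$ which are $|t|$ places apart agree, a contradiction.
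\bx

\begin{thm}\label{recurrent}
For a weighted shift $T$ which is bounded below, the following are equivalent:
\begin{itemize}
\item[$(i)$] $T$ is recurrent.
\item[$(ii)$] $q(\ca(T))$ is simple.
\item[$(iii)$] $\ca(T)$ is a Kirchberg extension.
\end{itemize}
\end{thm}

\Prf
Let $\Omega=\bigcap_R\ol{\{w\lambda:|w|\geq R\}}$, a non-empty compact invariant subset of $Q$. We first show that $(i)$ holds exactly when every orbit in $\Omega$ is dense. If $T$ is recurrent and $y,y'\in\Omega$, then taking limits gives a word $u$ with $\rho_m(y,uy')\leq\varepsilon$. Conversely, if all orbits are dense, the open sets $\{(y,y')\in Q^2:\rho_m(y,uy')<\varepsilon\}$ cover $\Omega^2$. The union of a finite subcover contains $(v\lambda,w\lambda)$ for all sufficiently long $v$ and $w$.

For $f\in C(Q)$, the diagonal operator $\xi_w\mapsto f(w\lambda)\xi_w$ belongs to $\ca(T)$, since the coordinate functions give the operators $\theta_t(W_i)$. Its essential norm is $\max_\Omega|f|$. Hence $A=q(\ca(T))$ is generated by a unital copy of $C(\Omega)$ and the isometries $s_u=q(L_u)$. They satisfy $fs_u=s_uf^u$, where $f^u(y)=f(uy)$. Thus $A$ is the closed span of the elements $s_ufs_v^*$.

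Suppose $(ii)$ holds, and let $y\in\Omega$. Let $J$ be the ideal of functions vanishing on the orbit of $y$. It is invariant under $f\mapsto f^u$, so the elements $s_ufs_v^*$ with $f\in J$ span an ideal of $A$. Let $\psi$ be a state of $A$ extending evaluation at $y$. It vanishes on $AJ$, and $s_ufs_v^*s_{1^k}\in AJ$ when $f\in J$ and $k\geq|v|$. Therefore $\psi(s_{1^k}^*as_{1^k})\to0$ for all $a$ in the closure of our ideal. This closure does not contain $1$, so it is zero. Hence $J=0$, the orbit is dense, and $(i)$ follows.

Now assume $(i)$, and let $a\in A$ be positive and non-zero. Averaging over the gauge action gives a faithful expectation $\Gamma$ on $A$, and we normalize so that $\|\Gamma(a)\|=1$. Choose a self-adjoint finite sum $b$ of terms $s_ufs_v^*$ with $\|a-b\|<1/4$. Using $f=\sum_is_if^is_i^*$, we can find $n$ and $m$ so that every term has $\min(|u|,|v|)=n$ and $\max(|u|,|v|)\leq n+m$. Then $\Gamma(b)=\sum_{|u|=|v|=n}s_uf_{uv}s_v^*$ lies in a unital copy of $\M_{N^n}(C(\Omega))$, and its spectrum contains a number greater than $3/4$. So there are $y_0\in\Omega$ and a unit vector $(\zeta_v)$ such that the real function $f_0=\sum\ol{\zeta_u}f_{uv}\zeta_v$ has $f_0(y_0)>3/4$. For the isometry $x_1=\sum\zeta_vs_v$, the element $x_1^*bx_1-f_0$ is a sum of terms $s_tf$ and $fs_t^*$ with $1\leq|t|\leq m$.

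Let $\gamma$ be an $m$-marker. The orbit of $\gamma y_0$ is dense, so $f_0(w\gamma y_0)>3/4$ for some $w$. Lemma~\ref{marker} gives $s_{w\gamma}^*s_{tw\gamma}=0$ for $1\leq|t|\leq m$. Hence the isometry $x_2=x_1s_{w\gamma}$ satisfies $x_2^*bx_2=f_1$, where $f_1=f_0^{w\gamma}$ and $f_1(y_0)>3/4$.

By compactness there is an $R$ such that the sets $\{f_1^u>3/4\}$ with $|u|\leq R$ cover $\Omega$. Let $\gamma'$ be an $R$-marker. Since $\gamma'\Omega\subseteq\Omega$, the sets $\{f_1^{u\gamma'}>3/4\}$ with $|u|\leq R$ also cover $\Omega$. Take a subordinate partition of unity $\{h_u\}$ and put $x_3=\sum_us_{u\gamma'}h_u^{1/2}$. By Lemma~\ref{marker} this is an isometry, and
\[
x_3^*f_1x_3=\sum_uh_uf_1^{u\gamma'}\geq3/4 .
\]
Thus $(x_2x_3)^*a(x_2x_3)\geq1/2$. As $A\neq\bbC$, it is simple and purely infinite. Corollary~\ref{basic} now gives $(iii)$, which clearly implies $(ii)$.
\bx

\begin{rem}
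Once $\Omega$ has been introduced, the link between simplicity and dense orbits is the counterpart of a theorem of Davidson and Roydor \cite{DR} on multivariable dynamics. Pure infiniteness was proved for related algebras over finite-dimensional spaces by Carlsen and Thomsen \cite{CT}. The argument above makes no assumption on the dimension of $\Omega$.
\end{rem}

A periodic shift is built from a finite tree top, with a fresh copy attached at each exit. We keep this feature and let the tree top be a topological space.

\begin{defn}
A {\it tree top} consists of a second countable locally compact Hausdorff space $Y$, an isolated point $r$, and continuous maps $g_i:U_i\to Y$, $1\leq i\leq N$, on open sets containing $r$. For $w=i_1\cdots i_n$ write $wy=g_{i_1}\cdots g_{i_n}(y)$ when this is defined. These points form the {\it orbit} of $y$. We require that
\begin{itemize}
\item[$(a)$] the orbit of $r$ is dense;
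\item[$(b)$] every orbit contains $r$;
\item[$(c)$] each $g_i^{-1}(r)$ is compact.
\end{itemize}
For a bounded function $f$ on $Y$, put $\pi(f)\xi_w=f(wr)\xi_w$. Here and below, a function has the value $0$ at an undefined argument. Let $\fB(Y)$ be the $\ca$-algebra generated by $\pi(C_0(Y))$ and the spaces $L_i\pi(C_0(U_i))$. Let $\H_Y$ be the closed span of those $\xi_w$ for which $wr$ is defined.
\end{defn}

We have $\theta_i(\pi(f))=\pi(f\circ g_i)$. The algebra $\fB(Y)$ leaves $\H_Y$ invariant and vanishes on its complement. If $Y$ is compact and each $U_i=Y$, then $\H_Y=\H_N$, and Proposition~\ref{single} shows that $\fB(Y)=\ca(T)$ for a shift with weights in $[1,2]$.

\begin{prop}\label{toppi}
The algebra $\fB(Y)$ contains the compact operators on $\H_Y$, and the quotient is simple and purely infinite.
\end{prop}

\Prf
Let $U_w$ be the domain of $y\mapsto wy$. Then $L_w\pi(f)\in\fB(Y)$ for $f\in C_c(U_w)$. This follows by induction: if $w=w'i$, and $h\in C_c(U_{w'})$ equals $1$ on $g_i(\operatorname{supp}f)$, then $L_w\pi(f)=L_{w'}\pi(h)L_i\pi(f)$. Put $p=\pi(1_{\{r\}})$. By (\ref{comm}) and $(c)$,
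\[
P_e=p-\sum_iL_i\pi(1_{g_i^{-1}(r)})L_i^*\in\fB(Y).
\]
So $\fB(Y)$ contains $L_wpP_e=\xi_w\xi_e^*$ whenever $wr$ is defined, and the first assertion follows.

Call $w$ a {\it loop} if $wr=r$. By $(b)$ there are loops $\alpha$ and $\beta$ with last letters $1$ and $2$. Passing to powers, we may give them the same length. The partial isometries $L_\alpha p$ and $L_\beta p$ show that $p$ is properly infinite. By $(b)$ again, each point of $Y$ has a neighbourhood which some word $w$ sends to $r$. For $f$ compactly supported there, $\pi(|f|^2)=(L_w\pi(f))^*p\,(L_w\pi(f))$. Hence $p$ is full in $\fB(Y)$. For every $m$, some loop is an $m$-marker. Indeed, there are $2^j$ products of $j$ factors $\alpha$ or $\beta$, while at most $mN^m$ words of a given length fail to be $m$-markers.

Let $a\in\fB(Y)$ be positive with $\|q(a)\|=1$. By (\ref{comm}), there is a finite sum $b$ of terms $L_u\pi(f)L_v^*$, with $f$ bounded, such that $\|a-b\|<1/4$. Let $n$ bound the lengths of the words in this sum. Choose $m$ and a unit vector $\zeta=\sum\zeta_w\xi_w\in\H_Y$, supported on words with $n\leq|w|\leq m$, such that $(a\zeta,\zeta)>3/4$. Let $\gamma$ be a loop which is an $m$-marker, and put $x=\sum\zeta_wL_{w\gamma}p\in\fB(Y)$. For $|t|,|t'|\leq m$, Lemma~\ref{marker} gives
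\[
pL_{t'\gamma}^*\pi(f)L_{t\gamma}p=\delta_{t,t'}f(tr)\,p=(\pi(f)\xi_t,\xi_{t'})\,p .
\]
When $|v|\leq n\leq|w|$, the operator $L_v^*L_{w\gamma}$ is $L_{t\gamma}$ if $w=vt$, and is zero otherwise. Therefore $x^*x=p$ and $x^*bx=(b\zeta,\zeta)p$, whence $x^*ax\geq p/4$. So every non-zero hereditary subalgebra of the quotient contains a projection equivalent to the full infinite projection $q(p)$.
\bx

Let $Y_{\rm reg}$ be the open set of points having a compact neighbourhood whose preimage under each $g_i$ is compact. A function $f\in C_0(Y)$ satisfies $f\circ g_i\in C_0(U_i)$ for all $i$ exactly when $f\in C_0(Y_{\rm reg})$. Composition with $g_i$ therefore induces a map $g_i^*:K^*(Y_{\rm reg})\to K^*(Y)$, where $K^*=K^0\oplus K^1$. For an isolated point $y$, let $\delta_y$ be the class of $1_{\{y\}}$, and let $x(y)$ be the rank at $y$ of the even part of a class $x$.

\begin{prop}\label{topk}
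The algebra $\fB(Y)$, acting on $\H_Y$, is a Kirchberg extension. Its $K$-theory is given by the exact sequences of Theorem~\ref{katsura}, with
\[
\Psi:K^*(Y_{\rm reg})\to K^*(Y)\oplus\bbZ[P_e],\qquad
\Psi x=x-\sum_ig_i^*x-x(r)[P_e].
\]
Here $K^*(Y)$ maps to $K_*(\fB(Y))$ by $\pi_*$.
\end{prop}

\Prf
Proposition~\ref{pimsner} applies with $\D=\pi(C_0(Y))+\bbC P_e$ and $J_i=\pi(C_0(U_i))+\bbC P_e$, and gives $\fB(Y)\cong\O_X$. Together with Proposition~\ref{toppi}, this proves the first assertion.

The map $f\mapsto\pi(f)(I-P_e)$ is injective on $C_0(Y)$, by $(a)$ and the existence of non-empty loops. Hence $K_*(\D)=\pi_*K^*(Y)\oplus\bbZ[P_e]$, with $\pi_*$ injective. The kernel of the left action is $\bbC P_e$, and $\pi(f)$ acts compactly on $\bigoplus J_i$ exactly when each $f\circ g_i$ lies in $C_0(U_i)$. So $J_X=\pi(C_0(Y_{\rm reg}))(I-P_e)$, and $\iota_*x=\pi_*x-x(r)[P_e]$. Finally, $\varphi$ takes $\pi(f)(I-P_e)$ to the diagonal matrix in $\M_N(\D)$ with entries $\pi(f\circ g_i)$. Thus $[X]=\sum_i\pi_*g_i^*$.
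\bx

\section{Main Theorem}\label{S:main}

\begin{thm}\label{main}
Let $N\geq2$. Let $\fB$ be a $\ca$-algebra of operators on a separable Hilbert space which properly contains $\fK$, and suppose $\fB/\fK$ is simple.
\begin{itemize}
\item[$(i)$] $\fB$ is unitarily equivalent to $\ca(T)$ for a weighted shift $T$ on $\H_N$ which is bounded below if and only if $\fB/\fK$ is a UCT Kirchberg algebra, $I\in\fB$, and $\kappa_{\fB}=(1-N)[I]$.
\item[$(ii)$] The shift in $(i)$ can be chosen with finitely many distinct weights if and only if, in addition, $K_1(\fB)$ is free abelian. The weights can then be taken in $\{1,2\}$.
\item[$(iii)$] Suppose $\fB/\fK$ is purely infinite. Then $\fB$ is unitarily equivalent to $\ca(T)$ for some weighted shift $T$ on $\H_N$ if and only if $\fB/\fK$ is separable and nuclear and satisfies the UCT.
\end{itemize}
\end{thm}

The necessity of these conditions has already been established. For sufficiency, we first isolate an invariant which determines a Kirchberg extension, and then build tree tops with any prescribed invariant.

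Say that a Kirchberg extension $\fB$ has {\it type 1} if $I\in\fB$, {\it type 2} if $I\notin\fB$ but $\fB/\fK$ is unital, and {\it type 3} if $\fB/\fK$ is not unital. A {\it base projection} is $I$ in type 1, a projection lifting the unit of $\fB/\fK$ in type 2, and any projection of infinite rank in $\fB$ in type 3. Base projections exist, since projections lift from the Calkin algebra. They are full, since $\fK$ is the only non-trivial closed ideal of $\fB$.

\begin{lem}\label{unique}
A Kirchberg extension $\fB$ with base projection $p$ is determined, up to unitary equivalence, by its type and the isomorphism class of
\[
(K_0(\fB),[p],\kappa_{\fB},K_1(\fB)).
\]
\end{lem}

\Prf
An isomorphism of Kirchberg extensions preserves $\fK$, and so is spatial. Write $A=\fB/\fK$. We begin with a comparison property. Let $p_1,p_2\in\fB$ be projections, with $p_2$ of infinite rank. In $A$, the projection $q(p_1)$ is equivalent to a proper subprojection of $q(p_2)$. Lift the partial isometry to $p_2\fB p_1$ and take its polar part $V\in\fB$. Then $p_1-V^*V$ has finite rank and $p_2-VV^*$ has infinite rank. After a finite rank correction, $p_1$ is equivalent to a subprojection of $p_2$ with complement of infinite rank. In particular, $p_2$ is properly infinite.

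In type 1 it follows that every element of $K_0(\fB)$ and of $K_0(A)$ is positive \cite{Cu2}. The six-term sequence is
\[
0\to K_1(\fB)\to K_1(A)\to\bbZ\xrightarrow{\ \kappa_{\fB}\ }K_0(\fB)\to K_0(A)\to0 .
\]
Since subgroups of $\bbZ$ are free,
\begin{equation}\label{quotient}
K_0(A)=K_0(\fB)/\bbZ\kappa_{\fB},\qquad
K_1(A)\cong K_1(\fB)\oplus\{n:n\kappa_{\fB}=0\},
\end{equation}
and the index map is the projection onto the last summand. So our invariant determines the ordered six-term sequence with its units, and Theorem~\ref{gr} applies.

In the other types, the full corner $p\fB p$ has type 1 and the same invariant as $\fB$. It suffices to recover $\fB$ from it. In type 2, we have $\fB=p\fB p+\fK$, and $I-p$ has infinite rank. In type 3, note that $\fB$ has real rank zero \cite{Zhang,BP}, and so has a countable approximate unit of projections. Since $A$ is not unital, each projection in $\fB$ is orthogonal to one of infinite rank, and hence to one equivalent to itself. These two properties imply that $\fB$ is stable \cite[Theorem 3.3]{HR}. By Brown's stable isomorphism theorem \cite{Brown}, $\fB\cong p\fB p\otimes\fK$.
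\bx

Next we encode two groups by finitely many self-maps of one space. Let $\bbN=\{0,1,\ldots\}$, and let $M$ be the one-point compactification of $\bbN\sqcup(\bbN\times\bbR)$. It consists of a sequence of points and a sequence of circles, both shrinking to $\infty$. We have
\[
K^0(M)=\bbZ[1]\oplus\bbZ^{(\bbN)},\qquad K^1(M)=\bbZ^{(\bbN)},
\]
where $\bbZ^{(S)}$ denotes the finitely supported functions $S\to\bbZ$. The following six continuous self-maps of $M$ will be called {\it auxiliary}:
\begin{itemize}
\item the successor $k\mapsto k+1$, $(k,t)\mapsto(k+1,t)$;
\item the predecessor $k\mapsto k-1$, $(k,t)\mapsto(k-1,t)$, with value $\infty$ when $k=0$;
\item the maps $(k,t)\mapsto(k,t+1)$ and $(k,t)\mapsto(k,t-\sqrt2)$, fixing $\bbN$ pointwise;
\item the constant maps with values $0$ and $(0,0)$.
\end{itemize}
The first four fix $\infty$. Every orbit under the auxiliary maps is dense. The same is true on $M'=\bbN\cup\{\infty\}$, where the last map is omitted.

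\begin{lem}\label{present}
Let $G_0,G_1$ be countable abelian groups, and let $F\subseteq\bbN$ have infinite complement. There are finite lists $\Sigma_+,\Sigma_-$ of continuous self-maps of $M$, each containing the auxiliary maps, such that the endomorphism
\[
\Phi=\sum_{h\in\Sigma_+}h^*-\sum_{h\in\Sigma_-}h^*
\]
of $K^*(M)$ has these properties:
\begin{itemize}
\item[$(i)$] $\Phi[1]=[1]$, and $\ker\Phi$ is spanned by the $\delta_k\in K^0(M)$ with $k\in F$.
\item[$(ii)$] The cokernel of $\Phi$ on $K^j(M)$ is $G_j$, and every element of $G_0$ is the class of some $\delta_k$.
\end{itemize}
If $G_1=0$, the same holds with $M'$ in place of $M$.
\end{lem}

\Prf
Let $V=G_0\times\bbN$, and consider the surjections $\bbZ^{(V)}\to\bbZ^{(G_0)}\to G_0$ given by $\delta_{(g,n)}\mapsto\delta_g\mapsto g$. The differences $\delta_{(g,n)}-\delta_{(g,n+1)}$ form a basis for the kernel of the first. The kernel of the second is free. Choose a basis for it, write each basis element as a sum of terms $\pm\delta_g$, and lift each term to $\pm\delta_{(g,n)}$, never using the same $n$ twice. These lifts and the differences form a countably infinite basis for the kernel of $\bbZ^{(V)}\to G_0$. All non-zero coefficients in this basis are $\pm1$, and each point of $V$ occurs at most twice with each sign.

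Index the basis as $\{b_k:k\in\bbN\setminus F\}$, put $b_k=0$ for $k\in F$, and identify $V$ with $\bbN$. Let $h_1(v),h_2(v)$ list the indices $k$ for which $v$ has coefficient $1$ in $b_k$. Let $h_3(v),h_4(v)$ list those for which it has coefficient $-1$. Unused places are filled with $\infty$. Each set $h_j^{-1}(k)$ with $k\in\bbN$ is finite, and
\[
\delta_k\circ h_1+\delta_k\circ h_2-\delta_k\circ h_3-\delta_k\circ h_4=b_k .
\]
The same construction for $G_1$, with the empty set in place of $F$, gives maps $h_j'$. Extend $h_j$ to $M$ by $h_j(\infty)=\infty$ and $h_j(v,t)=(h_j'(v),t)$, where $(\infty,t)$ means $\infty$. The extension is continuous because the fibres over $\bbN$ are finite.

Let $\Sigma_+$ consist of $h_1$, $h_2$, the constant map $\infty$, and the auxiliary maps. Let $\Sigma_-$ consist of $h_3$, $h_4$, and the auxiliary maps. The auxiliary maps cancel in $\Phi$. The constant map $\infty$ fixes $[1]$ and annihilates both copies of $\bbZ^{(\bbN)}$. The assertions follow, and for $M'$ we simply leave out the circles.
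\bx

The tree top below applies the maps in these lists one at a time, so that two letters suffice. The minus signs come from a second copy of $M$, a doubling device familiar from graph algebras. All unused edges return to $r$, where they affect only the class of $P_e$.

\begin{lem}\label{model}
Let $G_0,G_1$ be countable abelian groups and let $\mu\in G_0$. There is a shift $T$ on $\H_N$, with weights in $[1,2]$, such that $\ca(T)$ is a Kirchberg extension and
\[
(K_0(\ca(T)),[I],K_1(\ca(T)))\cong(G_0,\mu,G_1).
\]
If $G_1$ is free, the weights can be taken in $\{1,2\}$.
\end{lem}

\Prf
Apply Lemma~\ref{present} with $F=\{0\}$, and choose $k_1$ so that $\delta_{k_1}$ has class $\mu$. Form two lists of pairs,
\begin{align*}
\Lambda_+&:\quad({\rm id},+),\ ({\rm id},-),\ \text{and }(h,+)\text{ for }h\in\Sigma_+,\\
\Lambda_-&:\quad({\rm id},-),\ ({\rm id},-),\ \text{and }(h,+)\text{ for }h\in\Sigma_-.
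\end{align*}
Let $n_\sigma$ be the length of $\Lambda_\sigma$. Let $Y$ be the disjoint union of two points $r,l$ and the {\it layers} $M_{\sigma,j}=M\times\{(\sigma,j)\}$, for $\sigma=\pm$ and $0\leq j\leq n_\sigma$. If $j<n_\sigma$ and $(h,\tau)$ is entry number $j+1$ of $\Lambda_\sigma$, put
\[
g_1(y,\sigma,j)=(y,\sigma,j+1),\qquad g_2(y,\sigma,j)=(h(y),\tau,0).
\]
Put $g_1(r)=(0,+,0)$ and $g_1(k_1,+,n_+)=l$. Every other value of $g_1,\ldots,g_N$ is defined to be $r$.

These maps are continuous on the compact space $Y$. The word $21^j$ sends $(y,\sigma,0)$ to $(h(y),\tau,0)$. Because $\Sigma_+$ contains the auxiliary maps, the orbit of $r$ is dense in $M_{+,0}$, and hence in $Y$. Repeated application of $g_1$ takes any point to $r$. So $Y$ is a tree top with $Y_{\rm reg}=Y$, and $\fB(Y)$ is a Kirchberg extension generated by a shift with weights in $[1,2]$.

For $x\in K^*(M)$, let $x_{\sigma,j}$ be its copy on $M_{\sigma,j}$, and write $x_\sigma=x_{\sigma,0}$. The map of Proposition~\ref{topk} satisfies
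\begin{align}
\Psi\delta_r&=\delta_r-\textstyle\sum_i[1_{g_i^{-1}(r)}]-[P_e],\label{root}\\
\Psi\delta_l&=\delta_l-(\delta_{k_1})_{+,n_+},\notag\\
\Psi x_{\sigma,j}&=x_{\sigma,j}-x_{\sigma,j-1}\qquad(j\geq1).\notag
\end{align}
An invertible block of a matrix of homomorphisms can be eliminated without changing the kernel or the cokernel. We use these three formulas to eliminate $[P_e]$, then $\delta_l$, and then the layers with $j\geq1$. What remains of $\Psi$ is
\begin{align*}
x_-&\longmapsto x_--(x_++2x_-)=-x_+-x_-,\\
x_+&\longmapsto-\sum_{h\in\Sigma_+}(h^*x)_+-\sum_{h\in\Sigma_-}(h^*x)_--x(0)\delta_r .
\end{align*}
The first line allows us to replace $x_-$ by $-x_+$. We are left with
\begin{equation}\label{reduced}
K^*(M)\to K^*(M)\oplus\bbZ\delta_r,\qquad x\mapsto-\Phi x-x(0)\delta_r .
\end{equation}
Since $\ker\Phi=\bbZ\delta_0$, this map is injective, and its image is $\Phi K^*(M)\oplus\bbZ\delta_r$. Hence $K_j(\fB(Y))=G_j$. In this group $\delta_r$ has class $0$ and $\delta_l$ has class $\mu$. Each whole layer has class $0$, because $[1]=\Phi[1]$. Adding these classes gives $[I]=\mu$.

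Now let $G_1$ be free. Repeat the construction with $M'$, applying Lemma~\ref{present} to the groups $G_0$ and $0$. This time choose $F$ so that $0\in F$ and the cardinality of $F\setminus\{0\}$ is the rank of $G_1$. Then $K^1(Y)=0$, and (\ref{reduced}) has cokernel $G_0$ and kernel $\bbZ^{(F\setminus\{0\})}\cong G_1$. So we obtain the required invariant again.

Let $\mathfrak C$ be generated by $\E_N$ and the five projections $\pi(1_S)$, where $S$ is $\{r\}$, $\{l\}$, $\{(0,+,0)\}$, $M_{+,0}$ or $M_{-,0}$. The functions $f\in C(Y)$ with $\pi(f)\in\mathfrak C$ form a $\ca$-algebra $\mathcal C$, which is closed under composition with each $g_i$. Compose the indicator of $(k,+,0)$ with the word which applies the predecessor in $\Lambda_+$, and cut down to $M_{+,0}$. The result is the indicator of $(k+1,+,0)$. Hence $\mathcal C\supseteq C(M_{+,0})$. Using the successor in $\Lambda_-$ in the same way, we get $\mathcal C\supseteq C(M_{-,0})$. Finally, if $f$ is supported on $M_{\sigma,j}$ with $j\geq1$, then (\ref{comm}) gives $\pi(f)=L_1\pi(f\circ g_1)L_1^*$, and $f\circ g_1$ is supported on $M_{\sigma,j-1}$. Thus $\mathcal C=C(Y)$ and $\mathfrak C=\fB(Y)$. Proposition~\ref{single} provides a generating shift with weights in $\{1,2\}$.
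\bx

To escape the relation (\ref{relation}), we make $g_2$ undefined at a single point. This is akin to the orbit-breaking of \cite{DPS}.

\begin{lem}\label{model2}
Let $G_0,G_1$ be countable abelian groups and let $\mu,\kappa\in G_0$. For each of the three types, there is a shift $T$ on $\H_N$ such that $\ca(T)$ is a Kirchberg extension of that type, with a base projection $p$ satisfying
\[
(K_0(\ca(T)),[p],[P_e],K_1(\ca(T)))\cong(G_0,\mu,\kappa,G_1).
\]
\end{lem}

\Prf
Realize $M$ in the plane as the union, over $k\in\bbN$, of the circles with diameters $[0,2^{-k}]$ and the points $3\cdot2^{-k-2}$. Let $z$ be a point on the outermost circle, to be specified later. Carry out the construction of Lemma~\ref{model} with $F=\{0,1\}$, and choose $k_2$ so that $\delta_{k_2}$ has class $\kappa+(N-1)\mu$. Adjoin an isolated point $o$, with $g_1(o)=(1,+,0)$ and $g_i(o)=r$ for $i\geq2$. Call this compact space $Y_0$. Alter $g_2$ by putting
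\[
g_2(k_2,+,n_+)=o,\qquad g_2(y,-,n_-)=o\quad(y\neq z),
\]
and leaving it undefined at $\hat z=(z,-,n_-)$. For types 1 and 2, take $Y=Y_0$. For type 3, adjoin also a discrete sequence $t_0,t_1,\ldots$, with $g_1(t_k)=t_{k+1}$ and $g_i(t_k)=o$ for $i\geq2$, and redefine $g_2(o)=t_0$.

The paths used to verify $(a)$ and $(b)$ in Lemma~\ref{model} are still available. The new points can be reached from the layers and lead back to them. Each $g_i^{-1}(r)$ is closed in $Y_0$. So $Y$ is a tree top, with $U_2=Y\setminus\{\hat z\}$ and $U_i=Y$ for $i\neq2$. Since $z$ is not isolated, $g_2^{-1}(o)$ is not compact. Compact sets missing $o$ have compact preimages. Thus $Y_{\rm reg}=Y\setminus\{o\}$.

We compute as before, noting that $\delta_o$ now appears in the target of $\Psi$ but not in its domain. In type 3 we also eliminate the $\delta_{t_k}$, using $\Psi\delta_{t_k}=\delta_{t_k}-\delta_{t_{k-1}}$, where $t_{-1}=o$. In place of (\ref{reduced}) we obtain
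\[
K^*(M)\to K^*(M)\oplus\bbZ\delta_r\oplus\bbZ\delta_o,\qquad
x\mapsto-\Phi x-x(0)\delta_r-x(1)\delta_o .
\]
This map is injective and its image contains $\delta_r$ and $\delta_o$. Hence $K_j(\fB(Y))=G_j$. The points $r,o$ and all whole layers have class $0$, so $p=\pi(1_{Y_0})$ has class $\mu$. The set $g_1^{-1}(r)$ has class $-\mu+\mu=0$. The set $g_2^{-1}(r)$ has class $\mu-(\kappa+(N-1)\mu)$. For $i\geq3$, the set $g_i^{-1}(r)=Y_0$ has class $\mu$. These classes add up to $-\kappa$, so (\ref{root}) gives $[P_e]=\kappa$.

To choose the weights, place the layers in pairwise disjoint closed discs in $(0,\infty)\times[0,\infty)$. Arrange that the disc of $M_{-,n_-}$ touches the horizontal axis at $\hat z$, and that the other discs miss this axis. Place the remaining points of $Y$ elsewhere in the open quadrant, with $t_k\to(0,0)$. This gives a continuous injection $(\omega_1,\omega_2)$ of $Y$ into the plane. Put $\omega_i=\omega_1$ for $i\geq3$. Then $\omega_i$ is a strictly positive element of $C_0(U_i)$. Let $T_i=L_i\pi(\omega_i)$. By the Stone-Weierstrass theorem, the operators $T_i^*T_i$ generate $\pi(C_0(Y))$. Since $\omega_iC_0(Y)$ is dense in $C_0(U_i)$, we get $\ca(T)=\fB(Y)$.

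For types 1 and 3, choose $z$ outside the countable set obtained from $0$ and $1$ by repeatedly applying maps in $\Sigma_\pm$. Then the orbit of $r$ avoids $\hat z$, so $\H_Y=\H_N$. If $Y=Y_0$, then $p=I$ and we have type 1. Otherwise the projections $p+\sum_{k\leq n}\pi(1_{\{t_k\}})$ form an approximate unit. Each $\pi(1_{\{t_k\}})$ has infinite rank, so the quotient is not unital and we have type 3.

For type 2, choose $z=\infty$. Then $\hat z$ lies in the orbit of $r$, so the range $\H_Y$ of $p$ has infinite codimension. Form $T'$ from $T$ by replacing each zero weight $\lambda_{i,w}$ with $2^{-|w|}$. This is a compact perturbation, and $\ca(T')$ is irreducible by Corollary~\ref{basic}. Suppose it contained no non-zero compact operator. Then it would be isomorphic, via $q$, to the unital algebra $q(\fB(Y))$. Its unit would be $I$, forcing $q(I)=q(p)$, which is false. Therefore $\ca(T')=\fB(Y)+\fK$. This algebra has type 2 and base projection $p$, and it has the same invariant as its full corner $\fB(Y)$.
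\bx

{\noindent}{\bf Proof of Theorem~\ref{main}.}
The conditions in $(i)$ are necessary by Theorem~\ref{recurrent} and (\ref{relation}). Those in $(ii)$ and $(iii)$ are necessary by Corollary~\ref{basic}.

Suppose the conditions in $(i)$ hold, and apply Lemma~\ref{model} to $(K_0(\fB),[I],K_1(\fB))$. The resulting isomorphism of $K_0$ groups carries $[P_e]=(1-N)[I]$ to $\kappa_{\fB}$. By Lemma~\ref{unique}, the algebras $\ca(T)$ and $\fB$ are unitarily equivalent. If $K_1(\fB)$ is free, Lemma~\ref{model} supplies weights in $\{1,2\}$, which proves $(ii)$. For $(iii)$, choose a base projection for $\fB$ and use Lemmas~\ref{model2} and~\ref{unique}.
\bx

\begin{eg}\label{periodic}
Take $Y$ to be the set of words of length less than $k$, and $r=e$. Put $g_i(u)=iu$ if $|u|<k-1$, and $g_i(u)=e$ otherwise. The positive operators $\pi(f)$ are exactly the weight operators of period $k$, so $\fB(Y)=\cstarperk$. Here $\Psi\delta_e$ eliminates $[P_e]$, and $\Psi\delta_{iu}=\delta_{iu}-\delta_u$. Hence $(K_0,[I],K_1)=(\bbZ,d,0)$, where $d=|Y|=1+N+\cdots+N^{k-1}$, and $[P_e]=(1-N)d=1-N^k$.

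On the other hand, $\M_d(\E_n)$ has $K_0=\bbZ$, $K_1=0$, $[I]=d$ and $\kappa=1-n$, for any $d\geq 1$ and $n\geq2$. Lemma~\ref{unique} therefore identifies $\cstarperk$ with $\M_d(\E_{N^k})$, as in Kribs' theorem. Theorem~\ref{main} shows which other sizes are possible: $\M_d(\E_n)$ is always generated by a weighted shift on $\H_N$, and this shift can be bounded below exactly when $n=d(N-1)+1$.
\end{eg}

In \cite{Kribs}, a periodic shift is noted to generate $\cstarperk$ when its $N^k$ paths of length $k$ carry distinct tuples of weights. For non-zero weights, the exact condition is that there be no smaller period.

\begin{prop}
If a periodic shift $T$ has non-zero weights and least period $k$, then $\ca(T)=\cstarperk$.
\end{prop}

\Prf
The orbit of $\lambda$ in $Q$ is finite. So, by the proof of Theorem~\ref{recurrent}, $\ca(T)$ contains the projection $P$ onto the closed span of $\{\xi_w:w\lambda=\lambda\}$. Suppose $w\lambda=\lambda$ and $|w|\equiv j\pmod k$, with $0<j<k$. Then $u\lambda=uw\lambda=\lambda$ for every word $u$ of length $k-j$, contradicting the minimality of $k$. Hence $P=\pi(1_{\{e\}})$ in the notation of Example~\ref{periodic}. Since $\pi(1_{\{u\}})=L_uPL_u^*$ for $|u|<k$, the algebra $\ca(T)$ contains $\cstarperk$.
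\bx

\section{Classification}\label{S:class}

Kribs classified the limit algebras $\fA(n_k)=\ol{\bigcup_k\ca_N(\mathrm{per}\,n_k)}$, where $n_k$ divides $n_{k+1}$, by supernatural numbers. By Proposition~\ref{single}, each of them is generated by one shift which is bounded below. This shift is recurrent, since $q(\fA(n_k))$ is simple. By Example~\ref{periodic} and continuity of $K$-theory, its algebra has $K_1=0$, and its $K_0$ group is a subgroup of $\mathbb Q$. Among all recurrent shifts there is no restriction on the invariant.

\begin{thm}\label{class}
For recurrent weighted shifts $S$ and $T$ on $\H_N$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\ca(S)$ and $\ca(T)$ are unitarily equivalent.
\item[$(ii)$] $\ca(S)$ and $\ca(T)$ are $*$-isomorphic.
\item[$(iii)$] Their triples $(K_0,[I],K_1)$ are isomorphic.
\end{itemize}
Every triple $(G_0,\mu,G_1)$, with $G_0,G_1$ countable abelian groups and $\mu\in G_0$, occurs. It occurs with weights in $\{1,2\}$ if and only if $G_1$ is free.
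\end{thm}

\Prf
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are clear. By Theorem~\ref{recurrent}, both algebras are Kirchberg extensions of type 1, and by (\ref{relation}) the class $[I]$ determines $[P_e]$. Thus $(iii)\Rightarrow(i)$ by Lemma~\ref{unique}. The last two assertions follow from Lemma~\ref{model}, Theorem~\ref{recurrent} and Corollary~\ref{basic}.
\bx

We can now list the simple weighted Cuntz algebras, in the terminology of \cite{HS1}, which come from scalar weights. Besides the evident condition $(N-1)[1]=0$, there is an obstruction coming from the index map.

\begin{cor}
A simple $\ca$-algebra $A$ is isomorphic to $q(\ca(T))$, for a shift $T$ on $\H_N$ which is bounded below, if and only if it is a unital UCT Kirchberg algebra and one of the following holds:
\begin{itemize}
\item[$(i)$] $[1]$ has order exactly $N-1$ in $K_0(A)$.
\item[$(ii)$] $(N-1)[1]=0$, and $\bbZ$ is a direct summand of $K_1(A)$.
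\end{itemize}
If $T$ is only required to have non-zero weights, every UCT Kirchberg algebra occurs.
\end{cor}

\Prf
Suppose $T$ is recurrent with triple $(G_0,\mu,G_1)$, and put $A=q(\ca(T))$. By (\ref{quotient}), we have $K_0(A)=G_0/\bbZ(N-1)\mu$, and $[1]$ is the image of $\mu$. If $\mu$ has infinite order, then $(i)$ holds and $K_1(A)\cong G_1$. Otherwise $K_1(A)\cong G_1\oplus\bbZ$, and $(ii)$ holds.

For the converse, by Theorem~\ref{class} and the Kirchberg-Phillips theorem, it suffices to find a triple which yields the $K$-theory of $A$. In case $(ii)$, take $(G_0,\mu)=(K_0(A),[1])$, and let $G_1$ be a complement of $\bbZ$ in $K_1(A)$. In case $(i)$, let $H$ be the subgroup generated by $[1]$. The restriction map $\Ext(K_0(A),\bbZ)\to\Ext(H,\bbZ)$ is onto. So there is an extension $0\to\bbZ\to G_0\to K_0(A)\to0$ whose restriction over $H$ is
\[
0\to\bbZ\xrightarrow{\,N-1\,}\bbZ\to H\to0,
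\]
with the generator $\mu$ of the middle group mapping to $[1]$. Take this pair $(G_0,\mu)$, and $G_1=K_1(A)$.

For the last assertion, represent $A$ faithfully with infinite multiplicity, and apply Theorem~\ref{main}$(iii)$ to $A+\fK$.
\bx

For example, when $N=2$ the shifts which are bounded below give exactly the unital UCT Kirchberg algebras with $[1]=0$. When $N\geq3$ they never give $\O_2$, although $\O_2$ contains $\O_N$ unitally.

\begin{rem}
Theorem~\ref{class} holds for no larger class of shifts which are bounded below. Indeed, any such shift has the same triple as a recurrent one, and by Theorem~\ref{recurrent} the two algebras are not isomorphic unless the first shift is also recurrent. A non-recurrent example is given by $\lambda_{1,1^n}=2$ for all $n$, with all other weights equal to $1$.

Nor can pure infiniteness be dropped from Theorem~\ref{main}$(iii)$. Put the weights of a one-variable shift along the ray $\{1^n\}$, and positive weights tending to zero elsewhere. The image in the Calkin algebra is then that of the one-variable shift, which can be a Bunce-Deddens algebra \cite{BD}. We have not determined which simple stably finite quotients occur, and we have not classified the algebras whose quotients are not simple.
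\end{rem}

\end{document}
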